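\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\AP{\mathcal{AP}}
\def\SAP{\mathcal{SAP}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fp}{fp}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A telescoping proof for $q$-Genocchi numbers]
{A telescoping proof of the Zeng--Zhou theorems on $q$-Genocchi numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng and Zhou interpreted the inverses of two matrices of $q$-binomial
coefficients, whose first columns give the two kinds of $q$-Genocchi numbers,
in terms of lattice paths, alternating pistols and skew tableaux. These
results are derived here from one telescoping sum, without determinants.
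A recoding of pistols then gives their triangle refining the $q$-secant
numbers, and shows that its entries have non negative coefficients, as they
conjectured.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The \emph{Genocchi numbers} $1,1,3,17,155,\ldots$ are the coefficients
$G_{2n}$ in
$$
t\tan\frac t2=\sum_{n\geq 1}G_{2n}\frac{t^{2n}}{(2n)!}.
$$
They form one border of a triangle of Seidel~\cite{Se}, whose other border
carries the \emph{median Genocchi numbers} $1,1,2,8,56,\ldots$. Zeng and
Zhou~\cite{ZZ} introduced a $q$-analog $(g_{i,j})$ of this triangle and a
companion $(h_{i,j})$. Both arrays vanish outside the range
$1\leq j\leq\lceil i/2\rceil$, and inside it they are determined by
$g_{1,1}=h_{1,1}=1$ and
\begin{equation}\label{seidel}
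\begin{aligned}
g_{2i,j}&=g_{2i,j+1}+q^{j-1}g_{2i-1,j},\quad&
g_{2i+1,j}&=g_{2i+1,j-1}+q^{j-1}g_{2i,j},\\
h_{2i,j}&=h_{2i,j+1}+q^{j-1}h_{2i-1,j},&
h_{2i+1,j}&=h_{2i+1,j-1}+q^{j-2}h_{2i,j-1}.
\end{aligned}
\end{equation}
The $q$-Genocchi numbers and the $q$-median Genocchi numbers are
$$
G_{2n}(q)=g_{2n-1,n},\qquad H_{2n-1}(q)=h_{2n-1,n}.
$$
(A second formula for $H_{2n-1}(q)$ given in \cite{ZZ} does not agree with
this one; Remark~\ref{median} corrects it.)

Write $(x;q)_r=(1-x)(1-xq)\cdots(1-xq^{r-1})$, and
$\qb{N}{r}=(q^{N-r+1};q)_r/(q;q)_r$ for integers $N$ and $r\geq0$. Let $G_q$
and $H_q$ be the lower triangular matrices with entries
$$
(G_q)_{k,l}=q^{m(m-1)}\qb{k}{2m},\qquad (H_q)_{k,l}=\qb{l-1+2m}{2m},
$$
where $k\geq l\geq1$ and $m=k-l$, and put
$$
G_q^{-1}=\bigl((-1)^{k-l}c_{k,l}(q)\bigr),\qquad
H_q^{-1}=\bigl((-1)^{k-l}d_{k,l}(q)\bigr).
$$
The main result of Zeng and Zhou is that $c_{k,l}(q)$ and $d_{k,l}(q)$
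enumerate non intersecting lattice paths, or equivalently pistols or tableaux,
and reduce to the two kinds of $q$-Genocchi numbers when $l=1$
\cite[Theorems~1--5]{ZZ}. Their last theorem \cite[Theorem~6]{ZZ} expresses
the diagonals of both inverses through one triangle of polynomials. For $q=1$
these results go back to Dumont and Viennot~\cite{DV}, Gessel and
Viennot~\cite{GV}, and Dumont and Zeng (see \cite{DZ} and the references in
\cite[Sections~5 and~6]{ZZ}).

Our aim is to give simpler proofs of all six theorems. The original proof of
the main result writes $c_{k,l}(q)$ as a determinant, expands it into signed
families of paths, and cancels the intersecting families by switching tails.
A further statistic on permutations is needed there, because switching tails
changes the area. Cigler~\cite[Theorem~4.1]{Ci} later treated the first column
of $G_q^{-1}$ by applying a linear functional to an identity for $q$-Fibonacci
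polynomials. Here we observe that the entries of $G_q$ and $H_q$ themselves
count pistols, namely those that violate the alternating condition at every
place. The inversion is then a telescoping sum, for all columns of both
matrices at once.

The devices we use are classical. The telescoping is that of the inversion
theorem for words with complementary adjacency conditions, due to
Fr\"oberg~\cite{Fr}, Carlitz, Scoville and Vaughan~\cite{CSV} and
Gessel~\cite{Ge}. For the triangle we combine a variant of the Lehmer code
with the sorting argument of the theory of $P$-partitions~\cite{St}. We also
use the passage to negative indices of Dumont and Zeng, as in \cite{ZZ};
compare the reciprocity for Stirling polynomials in~\cite{GS}. All of these
steps are carried out in full. We quote only two basic facts
\cite[Theorems~3.1 and~3.3]{An}:
\begin{gather}
\sum_{0\leq z_1\leq\cdots\leq z_r\leq N}q^{z_1+\cdots+z_r}=\qb{N+r}{r}
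\qquad(N\geq -r),\label{box}\\
\sum_{N\geq0}\qb{N+r}{r}x^N=\frac1{(x;q)_{r+1}}.\label{series}
\end{gather}
Both sides of \eqref{box} are zero when $-r\leq N<0$.

Section~2 contains the proof of the main result. Sections~3 and~4 translate
it into the other models. In Section~5 we obtain the triangle together with a
combinatorial interpretation of its entries. This settles the positivity
conjecture that closes \cite{ZZ}, of which we know no earlier proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating pistols}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $k\geq l\geq1$, a \emph{pistol of type $(k,l)$} is a sequence of integers
$$
p=(a_l,b_l,a_{l+1},b_{l+1},\ldots,a_{k-1},b_{k-1}),\qquad 0\leq b_i\leq a_i<i.
$$
It is empty if $k=l$. Its \emph{charge} $\ch p$ is the sum of its terms. We
call $p$ \emph{alternating} if $b_{i-1}\leq a_i$ for all $l<i<k$, and
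\emph{strict alternating} if $b_{i-1}<a_i$ for all $l<i<k$. Let $\AP_{k,l}$
and $\SAP_{k,l}$ be the corresponding sets. Their elements are the truncated
pistols of \cite{ZZ}, with the initial zeros dropped and the other values
lowered by one.

\begin{thm}\label{main}
For $k\geq l\geq1$ we have
$$
c_{k,l}(q)=\sum_{p\in\AP_{k,l}}q^{\ch p},\qquad
d_{k,l}(q)=\sum_{p\in\SAP_{k,l}}q^{\ch p}.
$$
\end{thm}

\begin{proof}
In a pistol of type $(k,l)$, call an index $i$ with $l<i<k$ a \emph{fall} if
$b_{i-1}>a_i$. Let $U_{k,l}$ enumerate by charge the pistols with no fall, and
$V_{k,l}$ those in which every such index is a fall. In particular
$U_{l,l}=V_{l,l}=1$.

Fix $k>l$. For $l\leq j<k$ let $W_j$ enumerate the pistols of type $(k,l)$
whose falls are exactly $l+1,\ldots,j$, and set $W_{l-1}=W_k=0$. When a pistol
counted by $V_{j,l}$ is followed by one counted by $U_{k,j}$, only the
comparison at the index $j$ is left open. Hence
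$$
U_{k,j}V_{j,l}=W_{j-1}+W_j\qquad(l\leq j\leq k),
$$
and $\sum_{j=l}^k(-1)^{k-j}U_{k,j}V_{j,l}$ telescopes to $0$. So the matrix
$((-1)^{k-l}U_{k,l})$ is the inverse of $(V_{k,l})$.

Now $V_{k,l}$ enumerates the chains
$$
l-1\geq a_l\geq b_l>a_{l+1}\geq b_{l+1}>\cdots>a_{k-1}\geq b_{k-1}\geq0.
$$
Put $m=k-l$ and subtract $m-1,m-2,\ldots,0$ from both terms of the successive
pairs. The charge drops by $m(m-1)$, and what remains is an arbitrary weakly
decreasing sequence of $2m$ integers in $[0,l-m]$. By \eqref{box},
$V_{k,l}=(G_q)_{k,l}$, which proves the first formula.

For the second, define a fall by $b_{i-1}\geq a_i$ instead. The telescoping is
unchanged. The chains are now all the weakly decreasing sequences of $2m$
integers in $[0,l-1]$, so $V_{k,l}=(H_q)_{k,l}$.
\end{proof}

For example, $\AP_{3,1}=\{0000,\,0010,\,0011\}$, and the last two pistols are
strict alternating. Thus $c_{3,1}(q)=1+q+q^2$ and $d_{3,1}(q)=q+q^2$.

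\begin{cor}\label{column}
For $n\geq1$ we have $c_{n,1}(q)=G_{2n}(q)$ and $d_{n,1}(q)=H_{2n-1}(q)$.
\end{cor}

\begin{proof}
Iterating \eqref{seidel} gives, within the range of the array,
$$
g_{2i,j}=\sum_{t\geq j}q^{t-1}g_{2i-1,t},\qquad
g_{2i+1,j}=\sum_{t\leq j}q^{t-1}g_{2i,t}.
$$
By induction on $s$, the polynomial $g_{s,j}$ therefore enumerates the
sequences $a_1\geq b_1\leq a_2\geq\cdots$ of $s$ terms, with
$0\leq a_i,b_i<i$ and last term $j-1$, by the sum of all terms but the last.
The same holds for $h_{s,j}$, with $t<j$ in the second sum and hence with
$b_{i-1}<a_i$. For $s=2n-1$ and $j=n$, the last term $a_n=n-1$ automatically
exceeds $b_{n-1}$. Deleting it leaves an arbitrary element of $\AP_{n,1}$
(resp.\ $\SAP_{n,1}$).
\end{proof}

\begin{rem}\label{median}
In \cite{ZZ} the polynomial $H_{2n-1}(q)$, $n\geq2$, is first defined as
$q^{n-2}g_{2n-1,1}$ and then identified with $h_{2n-1,n}$. The two agree for
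$n\leq4$, but
$$
q^3g_{9,1}=q^3+3q^4+5q^5+\cdots,\qquad h_{9,5}=q^3+3q^4+6q^5+\cdots.
$$
The statements of \cite{ZZ} about $H_{2n-1}(q)$ must therefore be read with
$h_{2n-1,n}$, as we do. The correct relation is
$$
h_{2n-1,n}(q)=q^{(n-1)(n-2)}g_{2n-1,1}(1/q).
$$
Indeed, setting $a_i'=i-1-b_i$ and $b_i'=i-a_{i+1}$ for $i<n$, and $a_n'=0$,
maps the sequences counted by $h_{2n-1,n}$ bijectively onto those counted by
$g_{2n-1,1}$, and the two exponents of $q$ add up to $(n-1)(n-2)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating permutations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The correspondences in this section and the next are those of
\cite{DV,GV,ZZ}, written in the coordinates $a_i,b_i$.

A permutation $\sigma$ is \emph{alternating} if
$\sigma(1)>\sigma(2)<\sigma(3)>\cdots$. Let $\mathcal F_{2n+1}$ consist of the
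alternating permutations of $\{1,\ldots,2n+1\}$ in which each letter has an
even number of smaller letters on its left.

\begin{prop}
We have
$G_{2n+2}(q)=\sum_{\sigma\in\mathcal F_{2n+1}}q^{(\inv\sigma-n)/2}$, where
$\inv\sigma$ is the number of inversions of $\sigma$.
\end{prop}

\begin{proof}
Let $I_s$ be the number of larger letters on the left of $\sigma(s)$. The map
$\sigma\mapsto(I_s)$ is a bijection onto the sequences with $0\leq I_s<s$, and
$\sigma(s)>\sigma(s+1)$ if and only if $I_s<I_{s+1}$. The parity condition
says that $(I_s)$ has the form $(0,2a_1+1,2b_1,\ldots,2a_n+1,2b_n)$. The
bounds and the alternation then say that
$p=(a_1,b_1,\ldots,a_n,b_n)\in\AP_{n+1,1}$. Finally
$\inv\sigma=\sum I_s=n+2\ch p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice paths and skew tableaux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
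Our paths have steps $(1,0)$ and $(0,-1)$. The \emph{offset} of a vertical
step is its abscissa minus that of the starting point of the path. Fix
$n\geq k\geq l\geq1$ and points $A_i,B_i$. A \emph{configuration} is a family
of pairwise disjoint paths, one from $A_{i+1}$ to $B_i$ for each $l\leq i<k$,
and one from $A_i$ to $B_i$ for each $1\leq i<l$ and each $k<i\leq n$. Its
\emph{area} is the sum of the offsets of all its vertical steps.

\begin{thm}
The generating function of the configurations by area is
\begin{enumerate}
\item $c_{k,l}(q)$ if $A_i=(i-1,2i-1)$ and $B_i=(2i-1,2i-1)$;
\item $d_{k,l}(q)$ if $A_i=(0,2i-2)$ and $B_i=(i-1,2i-2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The paths from $A_i$ to $B_i$ are horizontal, on lines that no other path
visits. A path from $A_{i+1}$ to $B_i$ has $i-1$ horizontal and two vertical
steps, so it is given by two offsets $0\leq b_i\leq a_i<i$. Only consecutive
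paths can meet, and the paths ending at $B_i$ and $B_{i+1}$ can meet only on
the horizontal line through $A_{i+1}$. On this line they occupy the intervals
$[i,i+b_i]$ and $[i+1+a_{i+1},2i+1]$ in case~(1), and $[0,b_i]$ and
$[a_{i+1},i]$ in case~(2). They are thus disjoint exactly when
$b_i\leq a_{i+1}$ (resp.\ $b_i<a_{i+1}$). The area equals the charge, and
Theorem~\ref{main} applies.
\end{proof}

Let $m=k-l$ and consider the skew shape
$(m+1,m,\ldots,2)/(m-1,m-2,\ldots,0)$. Each row has two cells, and the left
cell of a row lies above the right cell of the next. For a filling $T$ by
positive integers, let $|T|$ be the sum of the entries. Let $T_{k,l}$ be the
set of fillings with strictly decreasing rows, weakly decreasing columns and
entries at most $l+r$ in row $r$. Let $\widetilde T_{k,l}$ be the set of
fillings with weakly increasing rows, strictly increasing columns and entries
at most $l+r-1$ in row $r$.

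\begin{thm}
For $k\geq l\geq1$ we have
$$
c_{k,l}(q)=\sum_{T\in T_{k,l}}q^{k^2-l^2-|T|},\qquad
d_{k,l}(q)=\sum_{T\in\widetilde T_{k,l}}q^{|T|-2(k-l)}.
$$
\end{thm}

\begin{proof}
With $i=l+r-1$, write row $r$ as $(i+1-b_i,\ i-a_i)$ in the first case and as
$(b_i+1,\ a_i+1)$ in the second. The conditions on this row become
$0\leq b_i\leq a_i<i$, and those on the columns become $b_i\leq a_{i+1}$
(resp.\ $b_i<a_{i+1}$). The resulting pistol $p$ satisfies
$|T|=k^2-l^2-\ch p$ (resp.\ $|T|=2m+\ch p$), and Theorem~\ref{main} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A positive triangle refining the $q$-secant numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The $q$-secant numbers $E_{2m}(q)$ are determined by
\begin{equation}\label{secant}
\sum_{m\geq0}E_{2m}(q)\frac{u^{2m}}{(q;q)_{2m}}\cdot
\sum_{r\geq0}(-1)^r\frac{u^{2r}}{(q;q)_{2r}}=1.
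\end{equation}

For $m\geq1$ let $\mathcal A_{2m}$ be the set of alternating permutations of
$\{1,\ldots,2m\}$. The letters in odd positions are the \emph{peaks}, and the
others are the \emph{valleys}. Call a peak $u$ \emph{free} if $u+1$ does not
occur on its left, and let $\fp\sigma$ be the number of free peaks. The letter
$2m$ is always a free peak, so $1\leq\fp\sigma\leq m$. Let $e(\sigma)$ be the
number of pairs of letters $u<v$ such that either $u$ is a free peak, or $u$
is a valley lying on the left of $v$. Table~\ref{four} gives the values for
$m=2$.

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$\sigma$&4231&4132&3241&3142&2143\\ \hline
$\fp\sigma$&1&1&2&2&2\\
$e(\sigma)$&1&2&2&3&4
\end{tabular}
\medskip
\caption{The two statistics on $\mathcal A_4$}\label{four}
\end{table}

\begin{lem}\label{expansion}
For $l,m\geq1$ we have
$$
d_{l+m,l}(q)=\sum_{\sigma\in\mathcal A_{2m}}q^{e(\sigma)}
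\qb{l-\fp\sigma+2m}{2m}.
$$
\end{lem}

\begin{proof}
We first recode pistols as words on the fixed alphabet
$X=\{0,\ldots,l+m-1\}$. Call a word $w=w_1\cdots w_{2m}$ on $X$
\emph{admissible} if each letter in an even position differs from all earlier
letters. Equivalently, for every $t$,
$$
w_t\in X_t:=X\setminus\{w_{2i}: 2i>t\}.
$$
Let $p_t$ be the number of elements of $X_t$ smaller than $w_t$. Choosing the
letters from right to left, we see that $w\mapsto p=(p_1,\ldots,p_{2m})$ is a
bijection from the admissible words onto the sequences with
$0\leq p_t<l+\lfloor t/2\rfloor$. Since $X_t$ is either $X_{t+1}$ or
$X_{t+1}\setminus\{w_{t+1}\}$, we have $p_t<p_{t+1}$ if and only if
$w_t<w_{t+1}$. Hence $\SAP_{l+m,l}$ corresponds to the admissible words with
$w_1\geq w_2<w_3\geq\cdots\geq w_{2m}$.

Next we sort $w$. Number its letters $1,\ldots,2m$ from the smallest to the
largest, taking equal letters from right to left. This gives a permutation
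$\sigma$ and a sequence $y_1\leq\cdots\leq y_{2m}$ in $X$ with
$w_t=y_{\sigma(t)}$. The inequalities on $w$ say that
$\sigma\in\mathcal A_{2m}$. For a given $\sigma$, the numbering rule permits
$y_u=y_{u+1}$ exactly when $u+1$ is on the left of $u$. Admissibility requires
in addition that such a $u$ be a peak, since among equal letters only the
leftmost may be in an even position. So if $S$ is the set of valleys and free
peaks of $\sigma$, the only condition on the weakly increasing sequence $y$ is
that $y_u<y_{u+1}$ for the $m+\fp\sigma-1$ elements $u\neq2m$ of $S$. In terms
of $z_v=y_v-\#\{u\in S:u<v\}$, this reads
$$
0\leq z_1\leq\cdots\leq z_{2m}\leq l-\fp\sigma.
$$

It remains to compare weights. The difference $\sum y_v-\sum z_v$ counts the
pairs $u<v$ with $u\in S$. The difference $\sum y_v-\ch p=\sum(w_t-p_t)$
counts those among them in which $u$ is a valley on the right of $v$.
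Therefore $\ch p=e(\sigma)+\sum z_v$, and the lemma follows from
Theorem~\ref{main} and \eqref{box}.
\end{proof}

For example, take $l=m=3$ and $w=414253$. Then $p=112243$, $\sigma=514263$ and
$z=111111$, with $\fp\sigma=2$, $e(\sigma)=7$ and $\ch p=13=7+6$.

\begin{thm}\label{triangle}
For $n\geq2$ and $1\leq i\leq n-1$ put
$$
k_{n,n-i}(q)=\sum_{\sigma\in\mathcal A_{2n-2},\ \fp\sigma=i}
q^{e(\sigma)-i(i-1)}.
$$
These are polynomials in $q$ with non negative integer coefficients, and
\begin{align}
\sum_{j\geq0}c_{n+j,j+1}(q)x^{j+1}
&=\frac{\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,i}(q)x^i}{(x;q)_{2n-1}},\label{cgf}\\
\sum_{j\geq0}d_{n+j,j+1}(q)x^{j+1}
&=\frac{\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,n-i}(q)x^i}{(x;q)_{2n-1}}.\label{dgf}
\end{align}
Furthermore $k_{n,1}(q)=G_{2n}(q)$, $k_{n,n-1}(q)=H_{2n-1}(q)$ and
\begin{equation}\label{rowsum}
\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,n-i}(q)=E_{2n-2}(q).
\end{equation}
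\end{thm}

\begin{proof}
Let $u$ and $v$ be free peaks of $\sigma$, with $u$ on the left of $v$, and
let $u'$ be the valley just after $u$. Each of the pairs $\{u,v\}$ and
$\{u',v\}$ is counted by $e(\sigma)$, whichever of its two letters is the
smaller. All these pairs are distinct, so $e(\sigma)\geq i(i-1)$ when
$\fp\sigma=i$. This proves the first assertion.

Set $D_0(l)=1$ and, for $m=n-1\geq1$ and any integer $l$,
\begin{equation}\label{D}
D_m(l)=\sum_{i=1}^{m}q^{i(i-1)}k_{n,n-i}(q)\qb{l-i+2m}{2m}.
\end{equation}
By Lemma~\ref{expansion}, $D_m(l)=d_{l+m,l}(q)$ for $l\geq1$, and
\eqref{series} gives \eqref{dgf}. The relation $H_q^{-1}H_q=I$ reads
\begin{equation}\label{key}
\sum_{r=0}^m(-1)^r\qb{l-1+2r}{2r}D_{m-r}(l+r)=\delta_{m,0}\qquad(m\geq0).
\end{equation}
The left side is a polynomial in $q^l$ over $\mathbb Q(q)$. As \eqref{key}
holds for all $l\geq1$, it is an identity of polynomials, and we may
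specialize $q^l$ freely.

First replace $q^l$ by $0$. Every $q$-binomial coefficient with lower index
$2r$ in \eqref{D} or \eqref{key} becomes $1/(q;q)_{2r}$. Thus $D_m$ becomes
the left side of \eqref{rowsum} divided by $(q;q)_{2m}$, and \eqref{key}
becomes the recurrence that \eqref{secant} imposes on
$E_{2m}(q)/(q;q)_{2m}$. This proves \eqref{rowsum}.

Next take $l=-k$. Writing $1-q^{-a}=-q^{-a}(1-q^a)$ in each factor of the
numerator gives
\begin{equation}\label{negative}
\qb{-N-1+2r}{2r}=q^{r(2r-1-2N)}\qb{N}{2r},
\end{equation}
so that, for $k>m$, equation \eqref{key} becomes
$$
\sum_{r=0}^m(-1)^r(G_q)_{k,k-r}\,q^{(k-r)^2}D_{m-r}(r-k)=q^{k^2}\delta_{m,0}.
$$
After division by $q^{(k-m)^2}$ these are the equations $G_qG_q^{-1}=I$, which
determine $G_q^{-1}$. Hence $c_{k,l}(q)=q^{k^2-l^2}D_{k-l}(-k)$ for all
$k\geq l\geq1$. Now take $k=l+m$ and apply \eqref{negative}, with $r=m$ and
$N=k+i-1$, to each term of $D_m(-k)$. We get
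$$
c_{l+m,l}(q)=\sum_{i=1}^mq^{i(i-1)+m(m+1-2i)}k_{n,n-i}(q)\qb{l-(n-i)+2m}{2m}.
$$
The exponent of $q$ equals $(n-i)(n-i-1)$. Replacing $i$ by $n-i$ and using
\eqref{series}, we obtain \eqref{cgf}.

Finally, the coefficients of $x$ in \eqref{cgf} and \eqref{dgf} give
$k_{n,1}(q)=c_{n,1}(q)$ and $k_{n,n-1}(q)=d_{n,1}(q)$, and
Corollary~\ref{column} completes the proof.
\end{proof}

For $n=3$, Table~\ref{four} gives $k_{3,2}(q)=q+q^2=H_5(q)$ and
$k_{3,1}(q)=1+q+q^2=G_6(q)$, and \eqref{rowsum} gives
$E_4(q)=q+2q^2+q^3+q^4$. At $q=1$, Theorem~\ref{triangle} says that the rows
$(1)$, $(3,2)$, $(17,36,8),\ldots$ of the triangle of Dumont and Zeng count
the alternating permutations of even length by their number of peaks that are
not free.

\begin{thebibliography}{99}

\bibitem{An} G. E. Andrews, \emph{The Theory of Partitions},
Addison-Wesley, Reading, 1976.

\bibitem{CSV} L. Carlitz, R. Scoville and T. Vaughan, Enumeration of pairs of
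sequences by rises, falls and levels, \emph{Manuscripta Math.} \textbf{19}
(1976), 211--243.

\bibitem{Ci} J. Cigler, $q$-Fibonacci polynomials and $q$-Genocchi numbers,
arXiv:0908.1219.

\bibitem{DV} D. Dumont and G. Viennot, A combinatorial interpretation of the
Seidel generation of Genocchi numbers, \emph{Ann. Discrete Math.} \textbf{6}
(1980), 77--87.

\bibitem{DZ} D. Dumont and J. Zeng, Further results on the Euler and Genocchi
numbers, \emph{Aequationes Math.} \textbf{47} (1994), 31--42.

\bibitem{Fr} R. Fr\"oberg, Determination of a class of Poincar\'e series,
\emph{Math. Scand.} \textbf{37} (1975), 29--39.

\bibitem{Ge} I. M. Gessel, \emph{Generating Functions and Enumeration of
Sequences}, Ph.D. thesis, MIT, 1977.

\bibitem{GS} I. M. Gessel and R. P. Stanley, Stirling polynomials,
\emph{J. Combin. Theory Ser. A} \textbf{24} (1978), 24--33.

\bibitem{GV} I. M. Gessel and X. G. Viennot, Determinants, paths, and plane
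partitions, preprint, 1989.

\bibitem{Se} L. Seidel, \"Uber eine einfache Entstehungsweise der
Bernoulli'schen Zahlen und einiger verwandten Reihen, \emph{Sitzungsber.
M\"unch. Akad. Math.-Phys. Classe} (1877), 157--187.

\bibitem{St} R. P. Stanley, \emph{Ordered Structures and Partitions},
Mem. Amer. Math. Soc. \textbf{119}, 1972.

\bibitem{ZZ} J. Zeng and J. Zhou, A $q$-analog of the Seidel generation of
Genocchi numbers, \emph{European J. Combin.} \textbf{27} (2006), 364--381.
Our references are to the preprint version, arXiv:math/0501217.

\end{thebibliography}
\end{document}
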